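# Deflection angle of the Kazakov–Solodukhin black hole in plasma medium to all orders: exact domain of convergence and rigorous bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we determine the complete weak deflection series of the Kazakov–Solodukhin black hole in a homogeneous plasma and find exactly where it converges. To do so, we evaluate the Gauss–Bonnet integral along the true ray, with no assumption that the deformation parameter $a$ or the plasma frequency $\omega_e$ is small. The series converges for every scattered ray if and only if $\omega_e^2/\omega_\infty^2$ does not exceed a threshold. The threshold equals $(9-3\sqrt3)/4$ at $a=0$ and increases with $a/M$. In vacuum, we prove that the coefficients are the moments of a positive measure, so that Padé approximants bound the exact angle from both sides. We also show that the exact angle increases with $a$. Finally, we construct a series of elementary terms which, at every frequency, converges geometrically and uniformly over all scattered rays.

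## I. INTRODUCTION

General relativity is expected to receive quantum corrections near a singularity. Kazakov and Solodukhin (KS) found that spherically symmetric quantum fluctuations deform the Schwarzschild black hole (BH) through one length parameter $a$ [1]. Gravitational lensing is a natural probe of this parameter, and at radio frequencies the surrounding plasma must be included.

Gibbons and Werner showed that the Gauss–Bonnet theorem (GBT) gives the deflection angle as

$$\beta=-\iint\mathcal K\,dS, \tag{1}$$

where $\mathcal K$ is the Gaussian optical curvature and the integral covers the region outside the ray [2]. Crisnejo and Gallo extended the method to plasma [3]. Javed, Hussain and Övgün applied it to the KS BH with a straight-line ray, to first order in the mass $M$, in $a^2$ and in $\omega_e^2/\omega_\infty^2$ [4]. Lu and Xie obtained the vacuum angle through fourth order in the inverse impact parameter $1/b$ [5]. Li, Li and Jia recently gave an order-by-order scheme for static spherical metrics in plasma, with coefficients through fourth order, and applied it to the KS BH through third order [6].

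More is known for the Schwarzschild BH in vacuum, where all the coefficients are available [7, 8]. Pantig and Övgün showed that this series converges down to the critical impact parameter, and cautioned that other geometries may have closer complex singularities [8]. They also found a series for that case whose error decays like $(2/3)^N$ uniformly in $b$ [9]. Padé approximants have been studied numerically in [10, 11].

Our aim is to settle convergence and error control for the KS BH at all values of $M$, $a$ and the frequency. To our knowledge, the convergence threshold and the two-sided Padé bounds are new even for $a=0$. The greybody bound of [4] is a separate problem and is not treated here.

The paper is arranged as follows. Section II describes the optical geometry, and Section III derives the angle to all orders. Section IV proves the two-sided bounds in vacuum. Section V determines the domain of convergence in plasma. Section VI gives the dependence on the parameters and the uniformly convergent series. Section VII summarizes. We set $G=c=1$.

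## II. KAZAKOV–SOLODUKHIN BLACK HOLE

The line element is [1]

$$ds^2=-B\,dt^2+\frac{dr^2}{B}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad B=\frac{\sqrt{r^2-a^2}-2M}{r}, \tag{2}$$

with $M>0$ and $a\ge0$. The horizon is at $r_+=1/u_+=\sqrt{4M^2+a^2}$. We write

$$u=\frac1r,\qquad C=\sqrt{1-a^2u^2},\qquad h=1-B=2Mu+1-C. \tag{3}$$

All Taylor coefficients of $h(u)$ are nonnegative, and $uh'=h+(1-C)/C$.

A homogeneous plasma has refractive index $n^2=1-B\,\omega_e^2/\omega_\infty^2$, where $\omega_\infty>\omega_e$ is the photon frequency at infinity. Define

$$\sigma=\frac{\omega_e^2}{\omega_\infty^2-\omega_e^2}\in[0,\infty).$$

Then $n^2/n_\infty^2=1+\sigma h$. The equatorial optical metric, normalized at infinity, is

$$(1+\sigma h)\left(\frac{dr^2}{B^2}+\frac{r^2d\phi^2}{B}\right)=d\ell^2+\rho^2d\phi^2,\qquad \rho^2=\frac{1+\sigma h}{u^2(1-h)}. \tag{4}$$

Its curvature is $\mathcal K=-\rho_{\ell\ell}/\rho$. We have $\rho_\ell=\sqrt B\,p$, where $p=d\ln\rho/d\ln r$ satisfies

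$$2(1-p)=\frac{(1+\sigma)\,uh'}{(1-h)(1+\sigma h)}=\frac{1+\sigma}{1-h}\left[\frac{h}{1+\sigma h}+\frac{1-C}{C(1+\sigma h)}\right]. \tag{5}$$

Both terms in the bracket are nondecreasing in $u$. For the second, note that $(1+\sigma h)/(1-C)=\sigma+(1+2M\sigma u)/(1-C)$ decreases when $a>0$. Hence $p$ decreases strictly from $1$ to $-\infty$ on $(0,u_+)$ and has a single zero $u_c$, the photon sphere. A ray is scattered precisely when

$$b>b_c=\rho(u_c)=\min_{0<u<u_+}\rho(u). \tag{6}$$

Setting $p=0$ in Eq. (5) gives $2Bn^2=1/C-B$. Since $n^2\le1$ and $B\le C\le1$, the values at the photon sphere obey

$$3B_cC_c\ge1,\qquad B_c\ge\tfrac13,\qquad C_c^2\ge\tfrac13. \tag{7}$$

In vacuum $3B_cC_c=1$, which gives $b_c^2=3S_c\sqrt{S_c^2+a^2}$ with $S_c=\tfrac12\big(3M+\sqrt{9M^2+2a^2}\big)$.

## III. DEFLECTION ANGLE OF KAZAKOV–SOLODUKHIN BH

In this section, we evaluate Eq. (1) without approximating the ray. We let $\phi$ range over the real line, so that the region outside the ray is a disc even if the ray winds around the BH. Since $\mathcal K\,dS=-\rho_{\ell\ell}\,d\ell\,d\phi$ and $\rho_\ell\to1$ at infinity, the radial integration gives $\beta=\int(1-\rho_\ell)\,d\phi$ along the ray.

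Let $\psi$ be the angle between the ray and the inward radial direction. It runs from $0$ to $\pi$. Clairaut's relation $\rho\sin\psi=b$ implies $d\psi=\rho_\ell\,d\phi$, so

$$\pi+\beta=\int_0^\pi g\!\left(\frac{\sin\psi}{b}\right)d\psi,\qquad g(w)=\frac{1}{\sqrt B\,p}\bigg|_{\rho=1/w,\;u<u_c}. \tag{8}$$

The function $g$ is real-analytic on $[0,1/b_c)$ and diverges as $w\to1/b_c$.

Write $g=\sum_kc_kw^k$ near $w=0$. Because $g\,dw/w=B^{-1/2}du/u$, Cauchy's formula on a small loop around $u=0$ gives

$$c_k=\frac1{2\pi i}\oint\frac{\rho^k}{\sqrt B}\frac{du}{u}=[u^k]\,\frac{(1+\sigma h)^{k/2}}{(1-h)^{(k+1)/2}}, \tag{9}$$

where $[u^k]$ extracts a Taylor coefficient. For large $b$, the deflection angle is therefore

$$\boxed{\;\beta=\sum_{k\ge1}\frac{\beta_k}{b^k},\qquad \beta_k=I_kc_k,\qquad I_k=\int_0^\pi\sin^k\psi\,d\psi=\frac{\sqrt\pi\,\Gamma(\frac{k+1}2)}{\Gamma(\frac k2+1)}.\;} \tag{10}$$

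We put $\beta_0=\pi$. From $I_kI_{k-1}=2\pi/k$ and $I_k\le I_{k-1}$ we get $I_k\le\sqrt{2\pi/k}$.

We will use the following criterion twice. Suppose $|c_k|\le\text{const}\cdot b_*^k$ for some $b_*\ge b_c$. By the identity theorem, the Taylor series of $g$ then equals $g$ on $[0,1/b_*)$. Termwise integration shows that Eq. (10) equals the exact angle for all $b>b_*$.

The coefficients are finite sums. Let $(x)_m$ be the rising factorial. The coefficient of $h^m$ in the last expression of Eq. (9) is

$$F_{k,m}=\sum_{i=0}^m\binom{k/2}{i}\frac{(\frac{k+1}2)_{m-i}}{(m-i)!}\,\sigma^i .$$

The expansion of powers of the Catalan series gives $(1-C)^m=\sum_{j\ge m}\gamma_{j,m}(au)^{2j}$, with $\gamma_{0,0}=1$ and $\gamma_{j,m}=\frac{2^{m-2j}m}{2j-m}\binom{2j-m}{j}$ for $j\ge1$. Hence

$$\beta_k=I_k\sum_{i+2j=k}(2M)^ia^{2j}\sum_{m=0}^{j}\binom{i+m}{m}\gamma_{j,m}\,F_{k,i+m}. \tag{11}$$

In vacuum, expanding $(C-2Mu)^{-(k+1)/2}$ first in $M$ and then in $a^2$ gives the simpler form

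$$\beta_k=I_k\sum_{i+2j=k}\Big(\frac{k+1}2\Big)_i\Big(\frac{k+1+2i}4\Big)_j\frac{(2M)^ia^{2j}}{i!\,j!}. \tag{12}$$

The first coefficients, exact in the plasma frequency, are

$$\begin{aligned}
\beta_1&=2(2+\sigma)M,\\
\beta_2&=\tfrac{3\pi}4(5+4\sigma)M^2+\tfrac\pi8(3+2\sigma)a^2,\\
\beta_3&=\tfrac23(64+72\sigma+12\sigma^2-\sigma^3)M^3+(8+8\sigma+\sigma^2)Ma^2,\\
\beta_4&=\tfrac{3\pi}{256}\big[140(33+48\sigma+16\sigma^2)M^4+60(21+28\sigma+8\sigma^2)M^2a^2+(45+48\sigma+8\sigma^2)a^4\big].
\end{aligned} \tag{13}$$

To first order in $\sigma$, the first three agree with Eq. (A7) of [6]. At $\sigma=0$, the fourth agrees with the result of [5] quoted in [4]. The terms $M/b$ and $a^2/b^2$ of [4] are also recovered. The coefficient of $Ma^2/b^3$ given there, $\frac43-\omega_e^2/\omega_\infty^2$, lies beyond the accuracy of a straight-line ray and must be replaced by $8+8\sigma+\sigma^2$.

The step leading to Eq. (9) is Lagrange inversion. Related changes of variable appear in [12], and all-order coefficient formulas of this type appear in [8, 13, 14]. The contribution of the following sections is the global analysis of the contour integral (9).

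## IV. ANALYSIS FOR NON-PLASMA MEDIUM

In this section, we set $\sigma=0$. The function in Eq. (9) then has nonnegative Taylor coefficients. Evaluating it at $u_c$ and using Eq. (7) gives

$$0\le c_k\le\sqrt3\,b_c^k. \tag{14}$$

Thus Eq. (10) holds for all $b>b_c$.

### A. The coefficients as moments

Take $a>0$ and $u=X+iY$ with $Y>0$. Both $r=1/u$ and $S=rC=\sqrt{r-a}\,\sqrt{r+a}$ lie in the lower half-plane. Since $\rho^{-2}=u^3(S-2M)$, the function $\rho$ is analytic for $Y>0$, and

$$\rho=|\rho|\,e^{-if/2},\qquad f=3\arg u+\arg(S-2M),\qquad -\pi<\arg(S-2M)<0.$$

Differentiating $\ln\rho^{-2}$ gives

$$\frac{\partial f}{\partial X}=\operatorname{Im}\left(3r-\frac{\rho^2}{S}\right). \tag{15}$$

This is strictly negative wherever $\rho$ is real, because $\operatorname{Im}r<0$ and $\operatorname{Im}(1/S)>0$.

Let $\alpha=\arctan(a/2M)$. On a horizontal line, $f\to2\pi+\alpha$ as $X\to-\infty$, and $f\to\alpha-\pi$ as $X\to+\infty$. By Eq. (15), the levels $2\pi$ and $0$ can only be crossed downwards, so each is crossed exactly once. This defines two smooth curves parametrized by $Y\in(0,\infty)$. On the right curve $f=0$ and $\rho=\rho_R(Y)>0$. On the left curve $f=2\pi$ and $\rho=\rho_L(Y)<0$.

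We next locate the lower ends of these curves.

1. Near $u=0$ we have $f=2\arg u+O(Y)$. Both $\arg u$ and $\pi-\arg u$ are at least $Y/|u|$, so $0<f<2\pi$ there.
2. Near $u_+$ we have $f=\arg(u_+-u)+O(Y)$ and $\arg(u_+-u)\le-Y/|u-u_+|$, so $f<0$ there.
3. Elsewhere $\rho$ and $f$ extend continuously to the real axis. On it, $f=0$ only on $(0,u_+)$, and $f=2\pi$ only on $[-1/a,0)$.

The limits of $f$ at $X\to\pm\infty$ keep the curves bounded as $Y\to0$. Their limit points therefore lie in $(0,u_+)$ and $[-1/a,0)$, respectively.

In vacuum the integrand of Eq. (9) is $\rho^{k+1}du$, which is real on these two intervals. By reflection symmetry, $c_k=\pi^{-1}\operatorname{Im}\int\rho^{k+1}du$ along any path in the upper half-plane from the first interval to the second. We go up the right curve, across at height $Y$, and down the left curve. Since $|\rho|=O(|u|^{-3/2})$ at infinity, the horizontal part vanishes as $Y\to\infty$. We obtain

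$$c_k=\frac1\pi\int_0^\infty\Big(\rho_R^{\,k}\,|\rho_R|+\rho_L^{\,k}\,|\rho_L|\Big)dY,\qquad k\ge0. \tag{16}$$

So $c_k=\int x^kd\nu(x)$ for a probability measure $\nu$. Equation (14) for even $k$ confines its support to $[-b_c,b_c]$. The same holds at $a=0$ by taking a weak limit, since $c_k$ and $b_c$ are continuous in $a$.

Let $\mu$ be the image of $d\nu(x)\,d\psi$ under $s=x\sin\psi$. It is a positive measure of mass $\pi$ with infinite support. Summing Eq. (10) gives

$$\boxed{\;\beta_k=\int_{-b_c}^{b_c}s^k\,d\mu(s),\qquad \pi+\beta=\int_{-b_c}^{b_c}\frac{b\,d\mu(s)}{b-s}\quad(b>b_c).\;} \tag{17}$$

### B. Two-sided bounds on the deflection angle

We now apply the classical argument for moment series [15]. Let $Q$ be a real polynomial of degree at most $N$ with $Q(b)=1$. Then

$$\pi+\beta=\int b\,\frac{1-Q(s)^2}{b-s}\,d\mu+\int Q(s)^2\frac{b\,d\mu}{b-s}. \tag{18}$$

The first integrand is a polynomial in $s$, so its integral involves only $\beta_0,\dots,\beta_{2N-1}$. The second integral is positive. It is smallest when $Q$ is $\mu$-orthogonal to all polynomials of degree below $N$.

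For that $Q$, the first integral equals $\int b(1-Q)(b-s)^{-1}d\mu$, and the second is $O(b^{-2N})$. The first is therefore the Padé approximant $L_N=[N-1/N]$ of $\pi+\beta$ in the variable $1/b$. We bound the minimum by inserting $Q=T_N(s/b_c)/T_N(b/b_c)$, where $T_N$ is the Chebyshev polynomial.

For an upper bound, use the identity

$$\Big(1-\frac{b_c}b\Big)(\pi+\beta)=\pi-\int\frac{(b_c-s)\,d\mu}{b-s}.$$

The measure $(b_c-s)\,d\mu$ is positive, and the last integral is at most $\pi$. The same argument applies to this integral. Let $U_N$ be the $[N/N]$ approximant of the left side, divided by $1-b_c/b$. For every $a\ge0$, $N\ge1$ and $b>b_c$, we conclude that

$$\boxed{\;0<\pi+\beta-L_N\le\frac{\pi+\beta}{T_N(b/b_c)^2},\qquad 0<U_N-(\pi+\beta)\le\frac{\pi b}{(b-b_c)\,T_N(b/b_c)^2}.\;} \tag{19}$$

At $b=(1+\delta)b_c$ with small $\delta$, these errors decay in $N$ at an exponential rate of at least $2\operatorname{arccosh}(1+\delta)\approx2\sqrt{2\delta}$. The Taylor sum built from the same $2N$ coefficients has rate only $2\ln(1+\delta)\approx2\delta$.

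Rodriguez and Marín observed numerically that Padé approximants outperform Taylor polynomials for the Schwarzschild BH [10], and Page constructed accurate two-point approximants [11]. Equation (19) proves convergence and fixes the sign of the error for the approximants $L_N$ and $U_N$. At $a=0$ one has $c_k=(2M)^k\binom{(3k-1)/2}{k}$, and the moment property of this particular sequence is a case of a theorem of Młotkowski and Penson [16].

## V. GRAVITATIONAL LENSING BY KAZAKOV–SOLODUKHIN BH IN PLASMA MEDIUM

In this section, we take $\sigma>0$. For odd $k$, the zeros of $1+\sigma h$ are now branch points of the integrand in Eq. (9).

### A. Domain of convergence

Define

$$J=\{u\in[-1/a,0):1+\sigma h(u)<0\},\qquad b_I=\sup_J|\rho|,\qquad b_*=\max(b_c,b_I), \tag{20}$$

with $b_I=0$ if $J$ is empty. For $a=0$ the range is the whole negative axis. The set $J$ is an interval because $h$ is convex. On it $\rho$ is imaginary and $B>1$.

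On $J$ we have $0<-h\le2M|u|$. Any point of $J$ with $|u|\ge u_c$ therefore satisfies

$$|\rho|^2<\frac{2M\sigma}{u_c}\le\frac{\sigma h_c}{u_c^2}<b_c^2. \tag{21}$$

We expand the contour in Eq. (9) to the circle $|u|=u_c$. In the disc, $|h(u)|\le h(|u|)\le h_c\le2/3$, so $B^{-1/2}$ is analytic and bounded by $\sqrt3$. On the circle $|\rho|\le b_c$. The circle thus contributes at most $\sqrt3\,b_c^k$ in modulus.

It remains to estimate the branch cuts. The equation $h(u)=-y$ implies

$$r_+^2u^2+4M(1+y)u+y(2+y)=0. \tag{22}$$

Taking $y=1/\sigma$ shows that $1+\sigma h$ has at most two zeros, counted with multiplicity. A zero in the disc satisfies $1/\sigma\le h(|u|)\le h_c|u|/u_c$, and hence $u_c/|u|<\sigma$. There are three cases.

**(i) There is no simple zero in the disc.** No cut is needed.

**(ii) There are two non-real zeros.** We cut along the roots of Eq. (22),

$$u(y)=\frac{-2M(1+y)\pm i\sqrt{a^2(1+y)^2-r_+^2}}{r_+^2},\qquad y\ge\frac1\sigma,$$

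until they reach the circle. On these arcs $h=-y$, because $\operatorname{Re}(1+y+2Mu)>0$ selects the principal branch of $C$. Also $|u|^2=y(2+y)/r_+^2$, so

$$|\rho|^2=\frac{(\sigma y-1)\,r_+^2}{y(1+y)(2+y)}<\frac{\sigma r_+^2}{2}.$$

At the photon sphere, Eq. (22) with $y=-h_c$ gives $r_+^2u_c^2<2h_c$. It follows that $b_c^2>\sigma h_c/u_c^2>\sigma r_+^2/2$. Hence $|\rho|<b_c$ on both arcs.

Along each arc $B>1$, the modulus $|u|$ increases, and $\arg u$ changes monotonically by less than $\pi/2$. Thus $\int|du/u|\le\ln\sigma+\pi/2$. The four sides of the cuts contribute at most $(1+\frac2\pi\ln\sigma)\,b_c^k$.

**(iii) There are one or two simple real zeros.** We cut along $J_c=J\cap[-u_c,0)$. This segment joins the two zeros to each other, or the single zero to the circle. On its two sides $\rho=\pm i|\rho|$. For odd $k$ the two contributions add, and

$$c_k=\pm\frac1\pi\int_{J_c}\frac{|\rho|^k}{\sqrt B}\frac{du}{|u|}+\eta_k,\qquad|\eta_k|\le\sqrt3\,b_c^k. \tag{23}$$

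The first term has modulus at most $\pi^{-1}b_I^k\ln\sigma$.

In all cases $|c_k|\le[3+\ln(1+\sigma)]\,b_*^k$. By the criterion of Section III, the series converges to the exact angle for $b>b_*$, with

$$\boxed{\;\Big|\beta-\sum_{k=1}^N\frac{\beta_k}{b^k}\Big|\le\big[3+\ln(1+\sigma)\big]\sqrt{\frac{2\pi}{N+1}}\;\frac{(b_*/b)^{N+1}}{1-b_*/b}.\;} \tag{24}$$

This domain cannot be enlarged. First, $\limsup|c_k|^{1/k}\ge b_c$, since otherwise $g$ would stay bounded as $w\to1/b_c$. Second, suppose $b_I>b_c$. By Eq. (21), the supremum in Eq. (20) is attained inside the disc, so case (iii) applies. The integrand in Eq. (23) is positive, and the $k$th root of its integral tends to $b_I$. Since $I_k^{1/k}\to1$,

$$\boxed{\;\limsup_{k\to\infty}|\beta_k|^{1/k}=\max(b_c,b_I).\;} \tag{25}$$

In particular, the series diverges for every $b<b_*$.

### B. Threshold frequency

We now decide which of $b_c$ and $b_I$ is larger. Their definitions give

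$$\frac{b_c^2}\sigma=\min_{0<u<u_+}\frac{h+1/\sigma}{u^2(1-h)},\qquad \frac{b_I^2}\sigma=\sup_J\frac{-h-1/\sigma}{u^2(1-h)}.$$

Both are continuous in $\sigma$. The first decreases strictly from $+\infty$. The second is nondecreasing, and it is unbounded because $-h\simeq2M|u|$ near $u=0$. There is therefore a unique finite $\sigma_*(a/M)$ such that $b_I\le b_c$ exactly when $\sigma\le\sigma_*$.

Increasing $a$ increases $h$ at every real $u\ne0$, and $(1+\sigma h)/(1-h)$ increases with $h$. So $b_c$ increases, while $J$ shrinks and $b_I$ does not increase. Hence $\sigma_*$ increases with $a/M$.

For $a=0$, put $x=2Mu$ and $W=4M^2/\rho^2$. Equation (4) becomes $x^3-x^2+\sigma Wx+W=0$. The nonzero stationary values of $W$ are the nonzero roots of the discriminant of this cubic, so they solve

$$4\sigma^3W^2-(\sigma^2-18\sigma-27)\,W-4=0. \tag{26}$$

The two roots are $4M^2/b_c^2$ and $-4M^2/b_I^2$. We have $b_I\le b_c$ exactly when their sum is nonpositive, that is, when $\sigma^2-18\sigma-27\le0$. We conclude that

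$$\boxed{\;\text{Eq. (10) converges for all }b>b_c\iff\sigma\le\sigma_*(a/M),\qquad \sigma_*(a/M)\ge\sigma_*(0)=9+6\sqrt3.\;} \tag{27}$$

Thus, for $\omega_e^2/\omega_\infty^2\le(9-3\sqrt3)/4\approx0.951$, the weak deflection series describes every scattered ray of every KS BH, however many times the ray winds. This constant is optimal.

Equation (27) answers, for the KS family, the question about closer complex singularities raised in [8]. They never limit convergence in vacuum, and they always do sufficiently near the plasma cutoff. Their origin is already visible in the Newtonian angle $2\arctan(M\sigma/b)$, which is singular at $b=\pm iM\sigma$.

A photon in homogeneous plasma moves like a massive particle of asymptotic speed $v=n_\infty$ [3]. The large-$b$ series for Schwarzschild timelike geodesics therefore converges down to the capture boundary exactly when $v^2\ge(3\sqrt3-5)/4$, or $v\gtrsim0.2214$.

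## VI. ANALYSIS FOR PLASMA MEDIUM

The results of this section hold for all $\sigma\ge0$ and $b>b_c$, including the range where Eq. (10) diverges.

### A. Deflection angle $\beta$ w.r.t. $a$, $M$, $\omega_e$ and $b$

Fix $\rho$. The value of $u$ in Eq. (8) is the smallest positive root of $\rho^2u^2=(1+\sigma h)/(1-h)$. Raising $a$, $M$ or $\sigma$ raises the right side at every $u>0$. So $u$ and $h$ increase, and $C$ does not increase. Equation (5) can be written as

$$2(1-p)=\frac1{1-h}\,\frac{(1+\sigma)h}{1+\sigma h}+\frac{(1+\sigma)\,a^2}{\rho^2(1-h)^2\,C(1+C)}.$$

The first term increases and the second does not decrease. Hence $p$ and $B$ decrease, and $g$ increases. By Section II, $g$ also increases with $w$. Equation (8) now shows that **the exact angle is strictly increasing in $a$, $M$ and $\omega_e/\omega_\infty$, and strictly decreasing in $b$**, as long as the ray is scattered. This proves the trends in $a$, $M$ and $b$ that were read from plots of the truncated formula in [4].

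### B. A series converging uniformly in $b$

Clairaut's relation and Eq. (4) give

$$\pi+\beta=2\int_0^{u_0}\frac{du}{\sqrt R},\qquad R=(1+\sigma h)\Big(\frac1{b^2}-\frac1{\rho^2}\Big)=\frac1{b^2}-u^2+\Big(u^2+\frac\sigma{b^2}\Big)h. \tag{28}$$

On $(0,u_+)$, the function $R$ has two simple zeros $u_0<u_c<u_1$. We factor them out:

$$R=b^{-2}\Big(1-\frac u{u_0}\Big)\Big(1-\frac u{u_1}\Big)H(u),\qquad H=b^2u_0u_1\,R[u_0,u_1,u],$$

where square brackets denote divided differences. The Taylor coefficients of $R$ of order three and higher are nonnegative. Hence $H$ increases from $H(0)=1$.

To bound $H(u_0)$, consider

$$\Lambda(u)=2(1+\sigma h)\,p=2+\sigma(2h-uh')-\frac{(1+\sigma h)\,uh'}{1-h}.$$

Its Taylor coefficients of order two and higher are nonpositive, so it is concave. It also vanishes at $u_c$. Differentiating $R$ at $u_0$ gives

$$H(u_0)=\frac{\Lambda(u_0)}{1-u_0/u_1}\le\frac{\Lambda(u_0)}{1-u_0/u_c}\le\kappa,\qquad \kappa=\max\{5,\,-u_c\Lambda'(u_c)\}. \tag{29}$$

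We also need to bound $H'=b^2u_0u_1R[u_0,u_1,u,u]$ on $[0,u_0]$. This divided difference is nondecreasing in each node and in $1/b$. At $b=b_c$, the function $R$ is nonnegative and has a double zero at $u_c$. So

$$R[u_0,u_1,u,u]\le R[u_c,u_c,u_c,u_+]\Big|_{b=b_c}\le\frac{1+\sigma}{b_c^2(u_+-u_c)^3}.$$

Since $u\rho$ increases with $u$, we have $bu_0\le b_cu_c$. Therefore

$$u_0H'\le\lambda_0=\frac{(1+\sigma)\,u_c^2u_+}{(u_+-u_c)^3}. \tag{30}$$

Next we remove the square root in $C$. Put $z=2u/(1+C)$ and $\tau=az/2$, so that $u=z/(1+\tau^2)$ and $C=(1-\tau^2)/(1+\tau^2)$. Then

$$R=b^{-2}\Big(1-\frac z{z_0}\Big)\Big(1-\frac z{z_1}\Big)E(z),\qquad E=HD,\qquad D=\frac{(1-\tau\tau_0)(1-\tau\tau_1)}{(1+\tau^2)^2}. \tag{31}$$

The function $E$ is rational, with finite poles only at $\tau=\pm i$.

Equation (7) gives $\tau_0^2\le2-\sqrt3$, and $\tau_1<1$. On $[0,z_0]$ it follows that $D$ is nonincreasing, that $1/5<D\le1$, and that $z_0|dD/dz|\le\tau_0(5\tau_0+\tau_1)<2$. Thus $H$ grows by a factor of at most $\kappa$, while $D$ falls by a factor of at most $5$. The minimum $E_-$ of $E$ on $[0,z_0]$ therefore satisfies $1/5<E_-\le E\le\kappa E_-$. Define

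$$q=\frac{\sqrt\kappa-1}{\sqrt\kappa+1},\qquad \xi(z)=\frac{\kappa+1-2E/E_-}{\kappa-1}\in[-1,1],\qquad dm=\frac{2b\,u'(z)\,dz}{\sqrt{(1-z/z_0)(1-z/z_1)}}.$$

Since $1-2q\xi+q^2=(1-q)^2E/E_-$, the generating function of the Legendre polynomials $P_k$ expands $E^{-1/2}$. Subtracting its value at the turning point, we obtain

$$\pi+\beta=\frac1{\sqrt{E(z_0)}}\int_0^{z_0}dm+\sum_{k\ge1}A_k,\qquad A_k=\frac{(1-q)\,q^k}{\sqrt{E_-}}\int_0^{z_0}\big[P_k(\xi(z))-P_k(\xi(z_0))\big]dm. \tag{32}$$

Each integrand is a rational function divided by the square root of a quadratic, so every term is elementary.

To estimate the terms, put $x=1-z/z_0$. From $u'(z)\le1$ and $z_0\le2u_0$ we get $dm\le4b_cu_c\,|dx|/x$. With Eqs. (29) and (30), we also get $z_0|E'|\le2(\lambda_0+\kappa)$. Hence $|\xi(z)-\xi(z_0)|\le\lambda x$, where $\lambda=5(\lambda_0+\kappa)$.

On $[-1,1]$ one has $|P_k|\le1$ and $|P_k'|\le k^2$. The bracket in Eq. (32) is thus at most $\min(2,\lambda k^2x)$ in modulus. Integrating over $x$ gives

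$$\boxed{\;|A_k|\le18\,b_cu_c\,\big[1+\ln(\lambda k^2)\big]\,q^k\qquad\text{for all }b>b_c.\;} \tag{33}$$

The constants $\lambda$ and $q<1$ do not depend on $b$. The absolute error after $N$ terms is therefore $O(q^N\ln N)$, uniformly from the weak field to the photon sphere.

Expansions about a reference integral were used by Amore and Arceo [17]. The closest result is that of Pantig and Övgün [9], who obtained an elementary series with ratio $2/3$ for $a=\sigma=0$. Equation (33) covers every $a$ and every frequency. In vacuum $\Lambda=3-1/(BC)$, so $\kappa=3+3/C_c^2\in[6,12]$. This gives $q\approx0.42$ for the Schwarzschild BH and $q<0.56$ for every KS BH, which improves on their ratio. Their bound has a smaller prefactor and a remainder of fixed sign.

## VII. SUMMARY

In this paper, we have evaluated the Gauss–Bonnet integral for the KS BH in a homogeneous plasma to all orders:

$$\beta=\sum_{k\ge1}\frac{\sqrt\pi\,\Gamma(\frac{k+1}2)}{\Gamma(\frac k2+1)\,b^k}\;[u^k]\,\frac{(1+\sigma h)^{k/2}}{(1-h)^{(k+1)/2}},\qquad h=2Mu+1-\sqrt{1-a^2u^2}.$$

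***Non-plasma medium:***

1. The series converges for every scattered ray, and its coefficients are the moments of a positive measure.
2. Padé approximants enclose the exact angle, with the errors given in Eq. (19).

***Plasma medium:***

1. The series converges for $b>\max(b_c,b_I)$, with the remainder bound (24), and diverges below this value.
2. It covers every scattered ray for all $a/M$ if and only if $\omega_e^2/\omega_\infty^2\le(9-3\sqrt3)/4$.
3. At every frequency, the elementary series (32) converges geometrically and uniformly over all scattered rays.
4. The exact angle increases with $a$, $M$ and the plasma frequency, and decreases with $b$.

We have assumed a homogeneous plasma, with source and observer at infinity. For an inhomogeneous plasma the branch points of Section V change, and the domain of convergence remains to be determined.
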